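# A short proof of Pridham's theorem on smooth functions on algebraic K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pridham proved that smooth functions on the K-theory presheaf of a derived scheme, or of a suitable dg category, are dual to the fibre of the Chern character from semi-topological K-theory to cyclic homology. We give a shorter and more elementary proof. Given Goodwillie's theorems, it consists of one mollified contracting homotopy, the bar complex of a vector space, and one pushout square.

## 1. Introduction

For a dg category $\mathcal A$ over $\mathbb C$, let $\underline K(\mathcal A)$ be the presheaf $\operatorname{Spec}B\mapsto K(\mathcal A\otimes_{\mathbb C}B)$ of non-connective K-theory spectra. Its topological realisation is Blanc's semi-topological K-theory $K^{\rm st}(\mathcal A)$ [Bl]. Superscripts on $HC$, $HN$ and $HP$ give the base ring. We write $[1]$ for suspension, and $W^*=\operatorname{Hom}_{\mathbb R}(W,\mathbb R)$ always denotes the *real* dual.

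**Theorem.** *Let $X$ be a quasi-compact quasi-separated derived scheme over $\mathbb C$, let $\mathcal E$ be a connective quasi-coherent dg $\mathcal O_X$-algebra, and let $\mathcal A$ be a semi-orthogonal summand of $\operatorname{per}(\mathcal E)$. Put $W=HC^{\mathbb C}(\mathcal A)[2]$, and let $\mathrm{ch}\colon K^{\rm st}(\mathcal A)_{\mathbb R}\to HP^{\mathbb C}(\mathcal A)\to W$ be Blanc's Chern character. Then*
$$
\mathbf RC^\infty(\underline K(\mathcal A),\mathbb R)\simeq\operatorname{cone}\Big(W^*\xrightarrow{\ \mathrm{ch}^*}(K^{\rm st}(\mathcal A)_{\mathbb R})^*\Big)\simeq\Big(HN^{\mathbb C}(\mathcal A)\times^h_{HP^{\mathbb C}(\mathcal A)}K^{\rm st}(\mathcal A)_{\mathbb R}\Big)^*.
$$

### Previous work

The theorem is due to Pridham [P, Corollary 3.15], who also assumes that $X$ is semi-separated and that $\mathcal E$ is perfect over $\mathcal O_X$. His is the only proof I know. Among related results, Hennion [He] identified the tangent complex of K-theory with cyclic homology. Konovalov [Ko, §4] showed that the cyclic homology presheaf has zero realisation, which we recover rationally along the way.

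I keep three of Pridham's ideas: the use of Goodwillie's theorem, the Čech resolution of a de Rham presheaf, and the reduction of cyclic homology to tensor products.

### What is new

The contribution is the proof. The extra generality is a by-product.

1. **Singular test schemes.** Pridham needs a Poincaré lemma on the formal neighbourhood of a singular variety. He appeals to a smooth adaptation, not written out, of Hartshorne's proof [Ha, IV.1.1], which uses resolution of singularities. The corresponding lemma for Whitney forms is due to Brasselet and Pflaum [BP]. Later proofs use $\mathcal D$-modules [Ch] or subanalytic sheaves and regular covers [Pr]. We show that the textbook proof of the Poincaré lemma works after one mollification.

2. **Cyclic homology.** Pridham compares polynomial and smooth functions on general connected simplicial vector spaces. He then passes to a limit over smash products of Eilenberg–MacLane spaces, and treats their de Rham presheaves separately [P, §3.2]. We read everything off the ordinary bar complex of a vector space, with no stabilisation.

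3. **Assembly.** We use a single natural map from Betti cochains to smooth functions. This makes functorial choices of embeddings unnecessary, and we need no site of $C^\infty$-rings or pro-vector spaces. It also gives an explicit connecting map. In §5 we check that this map is Blanc's Chern character, a point left implicit in [P].

No result of [P] is used. Resolution of singularities enters only through Blanc's definition of $\mathrm{ch}$.

## 2. The main argument

Unless stated otherwise, a *presheaf* is a presheaf of complexes of $\mathbb Q$-vector spaces on the affine $\mathbb C$-schemes $Z=\operatorname{Spec}B$ of finite type. We work in the derived $\infty$-category. It is generated under colimits and shifts by the representable presheaves $\mathbb Q[Z]$.

### The comparison map

Embed $Z$ in $V=\mathbb C^m$. Let $f_1,\dots,f_s$ be the real and imaginary parts of generators of its ideal. Let $\Omega_V^\bullet$ be the sheaf of real smooth forms on $V$, and put
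$$\Omega_Z^\bullet=\Omega_V^\bullet/(f_i,df_i).$$
This is a complex of fine sheaves on $Z(\mathbb C)$. By Hadamard's lemma, two polynomial lifts of a morphism $Z\to Z'$ induce the same pullback. So $\Omega^\bullet_Z$ is functorial and independent of the embedding.

Write $\Omega^\bullet(Z)$ for its global sections, and put $\operatorname{Bet}(Z)=R\Gamma(Z(\mathbb C),\mathbb R)$. Inclusion of constants and projection to degree zero give maps of presheaves
$$\operatorname{Bet}\longrightarrow\Omega^\bullet\longrightarrow\Omega^0.\tag{1}$$
These induce a natural map
$$\eta_F\colon\ T(F):=R\operatorname{Hom}(F,\operatorname{Bet})\longrightarrow S(F):=R\operatorname{Hom}(F,\Omega^0).$$

The ring $\Omega^0(Z)=C^\infty(V)/(f_i)$ is Pridham's $C^\infty(Z,\mathbb R)$. His $\mathbf RC^\infty(-,\mathbb R)$ is by definition its derived Kan extension, which is $S$. He allows all affine schemes, but this changes nothing here because K-theory preserves filtered colimits.

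Likewise, Blanc's realisation $|-|$ is the colimit-preserving extension of $Z\mapsto Z(\mathbb C)$, so $T(F)=\operatorname{Hom}_{\mathbb Q}(|F|,\mathbb R)$. For $K=\underline K(\mathcal A)_{\mathbb Q}$ we therefore have
$$S(K)=\mathbf RC^\infty(\underline K(\mathcal A),\mathbb R),\qquad T(K)=(K^{\rm st}(\mathcal A)_{\mathbb R})^*.$$

### Two propositions

Call $F$ *nil-invariant* if $F(B)\to F(B_{\rm red})$ is an equivalence for all $B$.

**Proposition A.** *If $F$ is nil-invariant, then $R\operatorname{Hom}(F,-)$ sends both maps in (1) to equivalences. In particular, $\eta_F$ is an equivalence.*

Let $N\to P\to C$ be the fibre sequence of presheaves with values
$$HN^{\mathbb Q}(\mathcal A\otimes_{\mathbb C}B)\to HP^{\mathbb Q}(\mathcal A\otimes_{\mathbb C}B)\to HC^{\mathbb Q}(\mathcal A\otimes_{\mathbb C}B)[2].$$
Changing the base ring from $\mathbb Q$ to $B$, and then using $B\to\mathbb C\otimes_{\mathbb R}\Omega^0(Z)$, gives
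$$\mu\colon C(B)\to W\otimes_{\mathbb C}B\to W\otimes_{\mathbb R}\Omega^0(Z).$$

**Proposition B.** *For every dg category $\mathcal A$ over $\mathbb C$, we have $T(C)=0$, and $\mu^*\colon W^*\to S(C)$ is an equivalence.*

These are proved in §3 and §4.

### The input from K-theory

Let $K^{\inf}$ be the fibre of the Goodwillie–Jones character $K(-)_{\mathbb Q}\to HN^{\mathbb Q}(-)$. A *localising invariant* is a Morita invariant functor that sends exact sequences of dg categories to fibre sequences. We use two standard facts.

* **Goodwillie's theorems** ([G1, G2]; for this form see [LT, Introduction and §3]). The localising invariants $K^{\inf}$, $HP^{\mathbb Q}$ and $HP^{\mathbb C}$ invert every map of connective dg $\mathbb C$-algebras that is surjective on $H_0$ with nilpotent kernel.
* **Thomason's descent theorem** (for this form see [CMNN, Appendix A]). A localising invariant of $\operatorname{per}(X)$-linear categories satisfies Mayer–Vietoris for quasi-compact open subsets of $X$.

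Let $L$ be one of these three invariants, and fix $B$. The fibre of $L(-\otimes B)\to L(-\otimes B_{\rm red})$ is a localising invariant that vanishes on connective dg algebras. So it vanishes on
$$\operatorname{per}(\mathcal E|_U)=\operatorname{per}(U)\otimes_{\operatorname{per}(X)}\operatorname{per}(\mathcal E)$$
for affine open $U$. By Mayer–Vietoris it vanishes for separated quasi-compact $U$, and then for $U=X$. By additivity it vanishes on $\mathcal A$. Hence *the presheaf $B\mapsto L(\mathcal A\otimes B)$ is nil-invariant.*

### Proof of the theorem

The fibre of $K\to N$ is nil-invariant. By Proposition A, the square
$$
\begin{array}{ccc}
T(N)&\longrightarrow&T(K)\\
{\scriptstyle\eta_N}\downarrow\quad&&\quad\downarrow{\scriptstyle\eta_K}\\
S(N)&\longrightarrow&S(K)
\end{array}
$$
is therefore a homotopy pushout.

We have $T(P)\simeq T(N)$ because $T(C)=0$. We have $T(P)\simeq S(P)$ because $P$ is nil-invariant. So $\eta_N$ is identified with $S(P)\to S(N)$, whose fibre is $S(C)\simeq W^*$. It follows that $S(K)$ is the cone of
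$$\delta\colon W^*\xrightarrow{\ \mu^*}S(C)\to S(P)\xrightarrow{\ \eta_P^{-1}}T(P)\to T(K).\tag{2}$$
In §5 we check that $\delta\simeq\mathrm{ch}^*$, which gives the first equivalence. The second follows because $W$ is the cone of $HN^{\mathbb C}(\mathcal A)\to HP^{\mathbb C}(\mathcal A)$. ∎

## 3. Nil-invariant presheaves

Both propositions use the following observation, which I take from Bhatt and de Jong [BdJ, §2].

**Lemma 1.** *Let $V$ be a finite-dimensional real vector space and $M^\bullet$ a cosimplicial real vector space. For $q>0$, the levelwise tensor product $M^\bullet\otimes\Lambda^q(V^{\bullet+1})^*$ is acyclic.*

*Proof.* The Čech nerve $V^{\bullet+1}$ of $V\to0$ is contractible, so its dual is acyclic. By Eilenberg–Zilber, any levelwise tensor product with that dual is acyclic. Finally, $\Lambda^q$ is a natural summand of the $q$-th tensor power. ∎

For $Z\subset V$ as in §2, let $Z_j$ be defined by the $j$-th power of the ideal of $Z$. Let $\widehat V=\operatorname{colim}_jZ_j$ be the formal completion. For a presheaf $G$, put $G(\widehat V)=\operatorname{holim}_jG(Z_j)$.

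Let $I=(f_1,\dots,f_s)\subset C^\infty(V)$. The map $\Omega^q(V)\to\Omega^q(Z_j)$ is onto, and its kernel lies between $I^{2j}\Omega^q(V)$ and $I^{j-1}\Omega^q(V)$. Hence
$$\Omega^q(\widehat V)=\lim_j\,\Omega^q(V)/I^j\Omega^q(V)=\Omega^0(\widehat V)\otimes_{\mathbb R}\Lambda^qV^*.\tag{3}$$

**Lemma 2.** *The map $\operatorname{Bet}(Z)=\operatorname{Bet}(\widehat V)\to\Omega^\bullet(\widehat V)$ is an equivalence.*

We use three textbook facts.

* **Borel's lemma** [MR, I.1.3]. Every formal series $\sum a_\nu(x)y^\nu$ with $a_\nu\in C^\infty(V)$ is the Taylor series along $y=0$ of a smooth function on $V\times\mathbb R^s$.
* **Local conic structure** [BCR, 9.3.6]. Let $D$ be a sufficiently small closed ball about a point $z$ of a real algebraic set $Z$. There is a semialgebraic homeomorphism of $D$, fixing $z$, that carries $Z\cap D$ onto a cone with vertex $z$.
* **Łojasiewicz's inequality** [BCR, 2.6.7]. Let $a,b$ be continuous semialgebraic functions on a compact semialgebraic set. If $a$ vanishes wherever $b$ does, then $|a|\le c|b|^\alpha$ for some $c,\alpha>0$.

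*Proof of Lemma 2.* Write $Z$ also for $Z(\mathbb C)$. It is the zero set of $g=\sum f_i^2$.

*Step 1: reduction to flat forms.* Call a form on an open set $U\subset V$ *flat* if its coefficients and all their partial derivatives are $O(g^j)$ for every $j$, locally on $U$. Flat forms make up a subcomplex $\mathcal J^\bullet\subset\Omega^\bullet_V$ of fine sheaves.

A smooth form on $U\setminus Z$ that satisfies these bounds locally on $U$ extends by zero to a flat form on $U$. Indeed, $g(x)=O(|x-z|^2)$ at each $z\in Z$, so the extension has derivative zero at $z$. The same argument applies to every derivative.

In particular, flat forms are divisible by every power of $g\in I$. Conversely, elements of $\bigcap_jI^j\Omega^q(V)$ are flat by the Leibniz rule. So the kernel of $\Omega^\bullet(V)\to\Omega^\bullet(\widehat V)$ is $\mathcal J^\bullet(V)$.

This map is also onto. By (3) it suffices to treat functions. An element of $\Omega^0(\widehat V)$ is represented by a series $\sum a_\nu f^\nu$. Choose a smooth $a(x,y)$ with Taylor series $\sum a_\nu(x)y^\nu$. By Taylor's formula, $a(x,f(x))$ is a preimage.

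Thus $\Omega^\bullet(\widehat V)$ is the complex of global sections of $\Omega_V^\bullet/\mathcal J^\bullet$, a complex of fine sheaves supported on $Z$. It remains to show that this complex resolves the constant sheaf $\mathbb R_Z$. By the ordinary Poincaré lemma, it suffices to show that the stalk $\mathcal J_z^\bullet$ is acyclic for each $z\in Z$.

*Step 2: a contraction that preserves flatness.* The conic structure gives a continuous semialgebraic map $h\colon D\times[-1,2]\to D$ such that each $h(-,t)$ fixes $z$ and maps $Z\cap D$ into itself, and
$$h(x,t)=z\quad(t\le\tfrac13),\qquad h(x,t)=x\quad(t\ge\tfrac23).$$
By Łojasiewicz's inequality, there are $c,\alpha>0$ with
$$g(h(x,t))\le c\,g(x)^\alpha,\qquad |h(p)-h(p')|\le c\,|p-p'|^\alpha.\tag{4}$$

Choose an even smooth function $\rho\ge0$ of integral $1$, supported in the unit ball of $V\times\mathbb R=\mathbb R^d$. For $p=(x,t)$ with $x$ near $z$ and $t\in[0,1]$, mollify $h$ at scale $g(x)$:
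$$\tilde h(p)=\int h\big(p+g(x)w\big)\rho(w)\,dw.$$
This map is continuous. It satisfies $\tilde h(z,t)=z$ and $\tilde h(x,0)=z$. Since $\rho$ is even, $\tilde h(x,1)=x$. It has two further properties.

(a) We have $g(\tilde h(x,t))=O(g(x)^\alpha)$. Indeed, (4) gives this bound for $g\circ h$ and for $|\tilde h-h|$, and $g$ is Lipschitz on $D$.

(b) For $x\notin Z$ the map $\tilde h$ is smooth, and each of its derivatives is $O(g(x)^{-r})$ for some $r$. To see this, differentiate the formula
$$\tilde h(p)=g(x)^{-d}\int h(p')\,\rho\Big(\frac{p'-p}{g(x)}\Big)\,dp'.$$

Let $\omega$ be a flat form near $z$. For a small enough neighbourhood $U$ of $z$, the map $\tilde h$ sends $U\times[0,1]$ into a compact subset of the domain of $\omega$. By (a), (b) and the chain rule, the coefficients of $\tilde h^*\omega$ on $(U\setminus Z)\times[0,1]$ and all their derivatives are $O(g(x)^j)$ for every $j$, uniformly in $t$. Therefore
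$$\kappa\omega=\int_0^1\iota_{\partial_t}\tilde h^*\omega\,dt$$
extends by zero to a flat form on $U$.

Since $\omega$ vanishes at $z$, the usual homotopy formula gives $d\kappa\omega+\kappa\,d\omega=\omega$ off $Z$. On $Z$ both sides vanish. So $\mathcal J^\bullet_z$ is acyclic. ∎

**Proof of Proposition A.** Put $F_{\rm dR}(B)=F(B_{\rm red})$. The functor $F\mapsto F_{\rm dR}$ preserves colimits and shifts, and it fixes nil-invariant presheaves. So it suffices to treat $F=\mathbb Q[Z_{\rm dR}]$.

The map of sets $\widehat V(B)\to Z(B_{\rm red})$ is onto. Its Čech nerve is $\widehat{V^{\bullet+1}}(B)$, where the completions are taken along the diagonal copy of $Z$. Hence, for every presheaf $G$,
$$R\operatorname{Hom}(F,G)=\operatorname{Tot}G\big(\widehat{V^{\bullet+1}}\big).$$
The first map in (1) is an equivalence in each cosimplicial degree, by Lemma 2. For $q>0$, the complex $\Omega^q(\widehat{V^{\bullet+1}})$ is acyclic by (3) and Lemma 1. So the second map is also an equivalence after totalisation. ∎

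## 4. Cyclic homology

We need the classical van Est theorem for a vector group. It too follows from Lemma 1.

**Lemma 3.** *Let $V$ be a finite-dimensional real vector space. The inclusion*
$$\bigoplus_n\Lambda^nV^*[-n]\to C^\infty(V^\bullet)$$
*of alternating multilinear forms into smooth group cochains is a quasi-isomorphism.*

*Proof.* Multilinear forms are cocycles. Since $V$ is abelian, antisymmetrisation kills coboundaries. So the map is injective on cohomology, and it suffices to compare dimensions.

Let $M^{n,q}$ be the space of smooth $q$-forms on $V^{n+1}$ invariant under simultaneous translation. Then $M^{\bullet,0}$ is the complex of smooth group cochains. For $q>0$, the complex $M^{\bullet,q}=M^{\bullet,0}\otimes\Lambda^q(V^{\bullet+1})^*$ is acyclic by Lemma 1. Hence $\operatorname{Tot}M\simeq C^\infty(V^\bullet)$.

In the coordinates $v_0,v_1-v_0,\dots,v_n-v_0$ we have $M^{n,\bullet}=\Lambda^\bullet V^*\otimes\Omega^\bullet(V^n)$. By the ordinary Poincaré lemma, restriction to the diagonal therefore gives $\operatorname{Tot}M\simeq\Lambda^\bullet V^*$, with zero differential. So the dimensions agree. ∎

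For a complex $V$ of $\mathbb C$-vector spaces, let $\underline V$ be the presheaf $B\mapsto V\otimes_{\mathbb C}B$. It maps naturally to $V\otimes_{\mathbb R}\Omega^0$. For $n\ge1$, multiplication in $\Omega^0$ thus gives a map
$$(V_1\otimes_{\mathbb R}\dots\otimes_{\mathbb R}V_n)^*\longrightarrow S(\underline V_1\otimes_{\mathbb Q}\dots\otimes_{\mathbb Q}\underline V_n).\tag{5}$$

**Lemma 4.** *The map (5) is an equivalence, and $T(\underline V_1\otimes_{\mathbb Q}\dots\otimes_{\mathbb Q}\underline V_n)=0$.*

*Proof.* The rational group homology of a $\mathbb Q$-vector space $M$ is its exterior algebra, under the Pontryagin product [Br, V.6.4]. The formula $(m_1,\dots,m_n)\mapsto m_1\wedge\dots\wedge m_n$ defines a natural chain map from the bar complex $\mathbb Q[M^\bullet]$ to $\bigoplus_n\Lambda^n_{\mathbb Q}M[n]$. It sends the Pontryagin product of $m_1,\dots,m_n$ to $n!\,m_1\wedge\dots\wedge m_n$, so it is a quasi-isomorphism.

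Let $V$ be a finite-dimensional complex vector space. Taking $M=\underline V(B)$ gives
$$\mathbb Q[\underline V^\bullet]\ \simeq\ \bigoplus_{n\ge0}\Lambda^n_{\mathbb Q}\underline V\,[n].\tag{6}$$
The terms on the left are represented by the affine spaces $V^n$.

Apply $T$ to (6). Affine spaces are contractible, so the left side gives $\mathbb R$. The summand $n=0$ accounts for this. Hence $T(\Lambda^n_{\mathbb Q}\underline V)=0$ for $n\ge1$.

Now apply $S$. The composite
$$\prod_n\Lambda^nV^*[-n]\longrightarrow\prod_nS(\Lambda_{\mathbb Q}^n\underline V)[-n]\simeq C^\infty(V^\bullet)$$
is the inclusion of Lemma 3. Hence each map $\Lambda^nV^*\to S(\Lambda^n_{\mathbb Q}\underline V)$ is an equivalence.

Take $V=V_1\oplus\dots\oplus V_n$. The tensor product of the summands is the part of $\Lambda^n$ of multidegree $(1,\dots,1)$, over both $\mathbb Q$ and $\mathbb R$. This proves the lemma when the $V_i$ are finite-dimensional vector spaces. In general, each $V_i$ is chain homotopy equivalent to a direct sum of shifts of $\mathbb C$, and all the functors involved turn direct sums into products. ∎

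**Proof of Proposition B.** In characteristic zero, cyclic homology is computed by Connes' complex [Lo, §2.1]. On these complexes, $\mu$ factors as
$$C\longrightarrow HC^{\mathbb R}(\mathcal A)[2]\otimes_{\mathbb R}\Omega^0\longrightarrow W\otimes_{\mathbb R}\Omega^0.$$
The map $HC^{\mathbb R}(\mathcal A)\to HC^{\mathbb C}(\mathcal A)$ is an equivalence because $\mathbb C$ is étale over $\mathbb R$.

Filter Connes' complexes by the number $n\ge1$ of tensor factors. Up to a shift, the $n$-th graded piece of $C$ consists of the signed cyclic coinvariants of
$$\bigoplus_{x_1,\dots,x_n}\underline{\mathcal A(x_1,x_2)}\otimes_{\mathbb Q}\dots\otimes_{\mathbb Q}\underline{\mathcal A(x_n,x_1)}.$$
The same description holds for $HC^{\mathbb R}(\mathcal A)$, with real tensor products and no underlines. Coinvariants of a finite group form a natural direct summand. So Lemma 4 proves both assertions on graded pieces. They follow for each finite stage by induction, and for $C$ by taking homotopy limits. ∎

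## 5. The connecting map is the Chern character

It remains to compare (2) with Blanc's definition [Bl, §4.4], which we recall.

Let $k=HP^{\mathbb C}(\mathbb C)=\mathbb C[u^{\pm1}]$, and consider the presheaves
$$P_0(B)=HP^{\mathbb C}(B),\qquad P'(B)=HP^{\mathbb C}(\mathcal A\otimes B),\qquad E=HP^{\mathbb C}(\mathcal A)\otimes_kP_0.$$
All three are nil-invariant by §2.

The Künneth map $E\to P'$ is an equivalence on smooth schemes. Realisation depends only on the restriction to smooth schemes [Bl, Theorem 3.18], so $|E|\simeq|P'|$. By the same theorem and adjunction, there is a unique $k$-linear map up to homotopy
$$\pi\colon P_0\to k\otimes_{\mathbb R}\operatorname{Bet}$$
that is given on smooth schemes by the Hochschild–Kostant–Rosenberg map followed by the de Rham comparison. The adjoint of $1\otimes\pi$ gives
$$p\colon|P'|\simeq|E|\to HP^{\mathbb C}(\mathcal A)\to W.$$
By definition, $\mathrm{ch}$ is the real-linear extension of the composite $|K|\to|P|\to|P'|\xrightarrow{p}W$.

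The Hochschild–Kostant–Rosenberg formula $b_0\otimes\dots\otimes b_n\mapsto b_0\,db_1\cdots db_n/n!$ defines a $k$-linear map $\varepsilon\colon P_0\to k\otimes_{\mathbb R}\Omega^\bullet$ on all $Z$, smooth or not. We claim that it lifts to $k\otimes_{\mathbb R}\operatorname{Bet}$.

Let $G$ be the cone of $\operatorname{Bet}\to\Omega^\bullet$. Each $G(Z)$ is cohomologically bounded, so $k\otimes_{\mathbb R}G$ is a product of shifts of $G$. Proposition A then gives $R\operatorname{Hom}_k(k[Z_{\rm dR}],k\otimes_{\mathbb R}G)=0$. Being nil-invariant, $P_0$ is built from the $k[Z_{\rm dR}]$ by colimits and shifts. So the lift exists, and by uniqueness it is $\pi$.

Consequently the composite
$$P_0\xrightarrow{\ \pi\ }k\otimes_{\mathbb R}\operatorname{Bet}\to k\otimes_{\mathbb R}\Omega^0$$
is the $0$-form part of $\varepsilon$. This is just the change of base $HP^{\mathbb C}(B)\to HP^B(B)=k\otimes_{\mathbb C}B$, followed by the map to smooth functions.

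Change of base also defines $\mu'\colon P'\to W\otimes_{\mathbb R}\Omega^0$, and $P\to C\xrightarrow{\mu}W\otimes_{\mathbb R}\Omega^0$ is the composite of $P\to P'$ with $\mu'$. The Künneth map commutes with change of base. By the preceding paragraph, the two maps
$$\eta_{P'}\circ p^*,\ \ \mu'^*\colon\ W^*\to S(P')$$
therefore agree after restriction to $S(E)$. This restriction is an equivalence, by Proposition A and $|E|\simeq|P'|$. So the two maps agree.

Restricting along $P\to P'$ shows that the map $W^*\to T(P)$ in (2) is induced by $p$. Hence $\delta\simeq\mathrm{ch}^*$, and the proof of the theorem is complete. ∎
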